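\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}\newtheorem{example}[theorem]{Example}}
\def\P{\mathbf P}
\def\F{\mathbf F}
\def\fq{\mathbf F_{q^2}}
\def\cO{\mathcal O}
\def\cH{\mathcal H}
\def\cI{\mathcal I}
\def\cK{\mathcal K}
\def\cZ{\mathcal Z}
\def\tX{\widetilde X}
\def\tC{\widetilde C}
\def\Fr{\mathbf{Fr}}
\def\trd{\operatorname{trdeg}}

\begin{document}

\title[Curves on a Hermitian variety]{The sharp degree range in the embedding theorem for maximal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a power of a prime $p$, and let $X$ be a curve of genus $g$ over $\fq$. A \emph{Hermitian model} of $X$ is an $\fq$-morphism $f:X\to\P^M$ whose image spans $\P^M$ and lies on a non-degenerate Hermitian variety. Its degree is $\deg f^*\cO(1)$. Korchm\'aros and Torres showed that $X$ is $\fq$-maximal exactly when it has a birational Hermitian model of degree $q+1$. Let $n_q$ be the least number of rational points of a curve of genus two over $\F_q$, so that $q+n_q=2q-4\sqrt q+O(1)$. Let $\cH_r$ be the Hermitian curve of degree $r+1$. We prove four theorems.

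\begin{theorem}\label{A}
Let $\varepsilon>0$, and let $q$ be large in terms of $\varepsilon$. Suppose that $g\ge\varepsilon q^2$ and that $X$ has a Hermitian model of degree $d\le q+n_q$. Then either $X$ is $\fq$-maximal, or there is a power $m>1$ of $p$ such that $X$ is a Galois quotient of $\cH_{q/m}$ over $\bar\F_q$ and $d\ge(m+1)(q/m+1)$. In particular, $X$ is $\fq$-maximal if moreover $g>q(q-p)/(2p^2)$.
\end{theorem}

\begin{theorem}\label{B}
Let $q=p$ be large in terms of $M$. Suppose that $X$ has a Hermitian model in $\P^M$ of degree at most $q+n_q$. If $M\le3$ or $g>8M$, then $X$ is $\fq$-maximal.
\end{theorem}

\begin{theorem}\label{C}
For every large $q$, the Hermitian surface contains a non-maximal curve over $\fq$ of degree $q+n_q+1$ and genus $(1/2+o(1))q^2$.
\end{theorem}

\begin{theorem}\label{D}
For any $q$ and $g$, a Hermitian model of degree less than $2q$ is an embedding. If $X$ has a Hermitian model of degree $q+1+e$, then $e\ge0$ and
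$$\#X(\fq)\ge q^2+1+2gq-ge^2.$$
For $g\ge2$ and $e\ge1$, equality holds if and only if $X$ comes from a curve over $\F_q$ with characteristic polynomial $(t^2+et+q)^g$. Every such curve is embedded by a Hermitian model of degree $q+1+e$.
\end{theorem}
\end{abstract}

\maketitle

\section{Introduction}

A projective, geometrically irreducible, non-singular curve $X$ of genus $g$ over $\fq$ is \emph{$\fq$-maximal} if its defect
$$\delta:=q^2+1+2gq-\#X(\fq)$$
is zero. Equivalently, the divisors $qP+\Fr(P)$ are all linearly equivalent, where $\Fr$ is the Frobenius morphism over $\fq$. The embedding theorem of Korchm\'aros and Torres \cite{KT} says that these divisors embed a maximal curve, with degree $q+1$, in a non-degenerate Hermitian variety. Conversely, every $\fq$-curve of degree $q+1$ that lies on such a variety and spans its ambient space is non-singular and maximal. The plane case goes back to R\"uck and Stichtenoth \cite{RS}.

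This theorem underlies the classification of maximal curves of large genus; see \cite{KT2}, \cite[Ch.~10]{HKT} and the recent paper \cite{Ta}. The strongest result is due to Ma and Wang \cite{MW}: for $q\ge125$, a maximal curve of genus greater than $(q^{5/3}-2q+q^{2/3})/2$ is a Galois quotient of $\cH_q$. In all this work the degree is $q+1$. We know of no version of the converse for other degrees.

We ask how far the degree can be raised before maximality is lost. Theorem \ref{D} bounds the defect in every degree, and its case $e=0$ is the converse in \cite{KT}. For large genus there is no loss at all until the degree has almost doubled, apart from the exceptions in Theorem \ref{A}. The exact threshold is $q+n_q$. The number $n_q$ was determined by Serre \cite{Se}, and we use only the consequence
\begin{equation}\label{serre}
0\le n_q-(q+1-2\lfloor2\sqrt q\rfloor)\le3 .
\end{equation}
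(Serre treats the largest number of points; the quadratic twist gives the least.) Genus two appears because the first non-maximal curves lie on Kummer surfaces.

Two special cases have a simple form. For fixed $p$ and large $q$, a curve with a Hermitian model of degree $d$ is maximal as soon as
$$d\le q+n_q\qquad\text{and}\qquad g>q(q-p)/(2p^2),$$
and neither inequality can be relaxed (Examples \ref{kummer} and \ref{fermat}). For large primes $p$, every geometrically irreducible $\F_{p^2}$-curve of degree at most $p+n_p$ on the Hermitian surface is non-singular and maximal, and this fails in the next degree. Our proof does not make the lower bounds on $q$ explicit.

We also extend the direct half of the embedding theorem. The Frobenius linear series of Fuhrmann and Torres \cite{FT1} is very ample whenever its defining polynomial has non-negative coefficients (Theorem \ref{emb}). Besides maximal curves, this was known for the Suzuki and Ree curves \cite{BR}, \cite{ED}, \cite{Ka}.

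Section \ref{s2} uses correspondences, as in Weil's proof of the Riemann hypothesis for curves. Sections \ref{s3} and \ref{s4} use a surface containing the curve and its sections by tangent hyperplanes of the Hermitian variety. In degree $q+1$ these sections are also central in \cite{MW}. We study them in the limit $q\to\infty$, in the spirit of Hrushovski \cite{Hr}. The Appendix adapts an idea from Tao's algebraic regularity lemma \cite{Tao}.

\section{Hermitian models and correspondences}\label{s2}

We write a Hermitian model as $f=(f_0:\ldots:f_M)$, with the $f_j$ linearly independent and $\sum f_j^{q+1}=0$. Let $X'$ be the curve obtained from $X$ by raising coefficients to the $q$-th power. A prime has the same meaning for sections and line bundles. Let $F$ denote the $q$-th power maps $X\to X'\to X$. On $X\times X'$ put
$$\Gamma=\{(P,FP)\},\qquad \Gamma'=\{(FQ,Q)\}.$$
For a divisor $Z$ on $X\times X'$, let $Z^\dagger$ be obtained by raising coefficients to the $q$-th power and exchanging the factors. Thus $\Gamma^\dagger=\Gamma'$. We call $Z$ \emph{split} if $\cO(Z)$ is an exterior product of line bundles. The \emph{bidegree} of $Z$ is $(a,b)=(Z\cdot(X\times Q),\,Z\cdot(P\times X'))$; that of $\Gamma$ is $(q,1)$.

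By the Castelnuovo--Severi inequality, the pairing
$$\langle Z_1,Z_2\rangle=\tfrac12(a_1b_2+a_2b_1-Z_1\cdot Z_2)$$
is positive semidefinite. Split divisors lie in its kernel. As $\Gamma^2=\Gamma'^2=-q(2g-2)$ and $\Gamma\cdot\Gamma'=\#X(\fq)$, we have
\begin{equation}\label{norm}
\|\Gamma\|^2=qg,\qquad \|\Gamma+\Gamma'\|^2=\delta .
\end{equation}
If an irreducible curve $C$ of bidegree $(a,b)$ is finite and separable over $X'$, the adjunction and Hurwitz formulas give
\begin{equation}\label{adj}
C^2=2p_a(C)-2-(a+b)(2g-2)\ge-b(2g-2).
\end{equation}

\begin{lemma}\label{dict}
For a Hermitian model of degree $d$, the divisor $Z$ of $s=\sum f_j\otimes f_j'$ is effective and split of bidegree $(d,d)$. It contains no fibre, and $Z=Z^\dagger\ge\Gamma+\Gamma'$. Conversely, every divisor with these properties comes from a Hermitian model of degree $d$, and $M+1$ is the rank of its equation as a tensor.
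\end{lemma}

\begin{proof}
The first part follows from the definition. For the converse, $Z=Z^{\dagger\dagger}$ is defined over $\fq$. Hence $\cO(Z)=L\boxtimes L_1$ with $L$ and $L_1$ defined over $\fq$, and $Z=Z^\dagger$ gives $L_1\cong L'$. Write the equation of $Z$ as $\sum c_{jl}u_j\otimes u_l'$, where $(u_j)$ is an $\fq$-basis of $H^0(L)$. The matrix $(c_{jl})$ is proportional to its conjugate transpose, so it is Hermitian after scaling, by Hilbert's Theorem 90. Diagonalize it. The resulting sections $f_j$ have no common zero because $Z$ contains no fibre, and $\sum f_j^{q+1}=0$ because $Z\ge\Gamma$.
\end{proof}

\begin{lemma}\label{imm}
If every component of $Z-\Gamma'$ has $b<q$, then the differential of $f$ is nowhere zero.
\end{lemma}

\begin{proof}
Let $x$ be a local parameter at $P$. If $df$ vanishes at $P$, then $(\partial s/\partial x)/s$ is constant on $P\times X'$. Factor $s$ locally at $(P,F^{-1}P)$. There $\Gamma'$ has an equation $x-y^q$, and contributes a pole of order $q$ to this logarithmic derivative. Each other factor vanishes on $P\times X'$ to order less than $q$, and contributes a pole of smaller order. This is a contradiction.
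\end{proof}

\begin{theorem}\label{emb}
Let $X$ be a curve over $\F_\ell$ with Frobenius morphism $\Phi$. Let $h(t)=\sum_{j=0}^nc_jt^j$, $n\ge1$, be monic with non-negative integer coefficients and with all roots of absolute value $\sqrt\ell$. Suppose that $h(\Phi)=0$ on the Jacobian, and put $q=c_0=\ell^{n/2}$. Then over $\fq$ the curve $X$ is embedded by a Hermitian model of degree $h(1)$, and all divisors $\sum c_j\Phi^j(P)$ are hyperplane sections.
\end{theorem}

\begin{proof}
From $t^nh(\ell/t)=qh(t)$ we get $c_j=(q/\ell^j)c_{n-j}$. Let $\Gamma_j$ be the image of $P\mapsto(\Phi^jP,FP)$. For $2j\le n$ it is the graph of the $(q/\ell^j)$-th power map $X\to X'$, and $\Gamma_{n-j}=\Gamma_j^\dagger$. Hence $Z=\sum c_{\max(j,n-j)}\Gamma_j$ satisfies $Z=Z^\dagger\ge\Gamma+\Gamma'$, and it cuts out $\sum c_j\Phi^j(P)$ on $X\times FP$. These divisors are linearly equivalent, so $Z$ is split by the seesaw principle. Lemmas \ref{dict} and \ref{imm} give a Hermitian model $f$ with nowhere vanishing differential.

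If $f(P)=f(R)$, then $\sum c_j\Phi^j(P)=\sum c_j\Phi^j(R)$. So $R=\Phi^u(P)$ for some $u\ge0$, and $t^v-1$ divides $h(t)(t^u-1)$, where $v$ is the degree of $P$ over $\F_\ell$. No root of $h$ is a root of unity. Hence $v\mid u$ and $R=P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $d<2q$. If $f(P_1)=f(P_2)$, then $Z$ cuts out the same divisor on $P_1\times X'$ and $P_2\times X'$. It has degree $d$ and contains both $qF^{-1}(P_1)$ and $qF^{-1}(P_2)$, so $P_1=P_2$. By Lemma \ref{imm}, $f$ is an embedding.

In any degree, $Z=\Gamma+\Gamma'+R$ with $R$ effective of bidegree $(e,e)$. So $e\ge0$, and $\|R\|^2=\delta$ by (\ref{norm}). We may assume $g\ge1$. Write $R=\sum\mu_jR_j$, with $R_j$ irreducible of bidegree $(a_j,b_j)$. At least one projection of $R_j$ is separable. If it is that to $X'$, then (\ref{adj}) gives
$$\|R_j\|^2\le a_jb_j+b_j(g-1)\le a_jb_jg.$$
The other case is symmetric. Therefore
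$$\sqrt\delta\le\sum\mu_j\|R_j\|\le\sqrt g\sum\mu_j\sqrt{a_jb_j}\le e\sqrt g .$$

Suppose that equality holds, with $g\ge2$ and $e\ge1$. Then $a_j=b_j=1$ and $\langle R_j,R_l\rangle=g$ for all $j,l$. So $R_j\cdot R_l=2-2g<0$, and $R=e\Delta$ for the graph $\Delta$ of one isomorphism $\varphi:X'\to X$. The relation $\Delta^\dagger=\Delta$ says that $\varphi$ is a descent datum from $\fq$ to $\F_q$. The Frobenius morphism of the descended curve is $\Phi=\varphi F$. On $X\times FP$ the divisor $Z$ cuts out $qP+e\Phi(P)+\Phi^2(P)$, so $\Phi^2+e\Phi+q=0$ on the Jacobian. Thus the characteristic polynomial is $(t^2+et+q)^g$. Conversely, this polynomial gives $\delta=ge^2$, and Theorem \ref{emb} applies with $h=t^2+et+q$.
\end{proof}

\section{On the surface containing $f(X)$}\label{s3}

Suppose that Theorem \ref{A} fails for some $\varepsilon$. Take counterexamples $X_i\subset\P^{M}$ with $q_i\to\infty$; they are embedded by Theorem \ref{D}. We omit the index $i$ from $q,d,g,M$. Constants in $O(\cdot)$ do not depend on $i$. We fix a non-principal ultrafilter, and statements about $X_i$ are meant for almost all $i$.

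Castelnuovo's bound \cite[Ch.~7]{HKT} shows that a very ample series of degree $d$ and dimension $r\ge2$ satisfies
\begin{equation}\label{cast}
r-1\le d^2/(2g).
\end{equation}
In particular $M$ is bounded, and we take it constant.

Let $K_i=\bar\F_{q}$ and $E_i=K_i(X_i)$, and let $\Omega_i$ be an algebraic closure of $E_i$. Let $K\subset E\subset\Omega$ be the ultraproducts. The fields $K$ and $\Omega$ are algebraically closed, possibly of characteristic zero. The maps $z\mapsto z^q$ induce an automorphism $\sigma$ of $\Omega$ with $\sigma K=K$. Choose automorphisms of the $\Omega_i$ that fix $\fq(X_i)$ and act on $K_i$ by $z\mapsto z^{q^2}$. They induce an automorphism $\tau$ of $\Omega$, which commutes with $\sigma$ and equals $\sigma^2$ on $K$.

A variety $V$ over $K$ gives varieties $V_i$ of bounded degree over $K_i$, and conversely. Dimension, irreducibility, smoothness, genera, numerical equivalence and intersection numbers are preserved. The conjugate $V^\sigma$ gives the varieties $V_i'$. The \emph{locus} of an $\Omega$-point is the variety of which it is a generic point. Loci and transcendence degrees are over $K$ unless stated otherwise, and a bar denotes algebraic closure in $\Omega$.

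\begin{lemma}\label{trans}
\begin{enumerate}
\item[\rm(1)] If $z\in\Omega\setminus K$, then $z,\sigma z,\sigma^2z,\ldots$ are algebraically independent over $K$.
\item[\rm(2)] If a point $\eta$ has $\trd K(\eta)=2$ and $\trd K(\eta,\sigma\eta)\le3$, then $\trd K(\eta,\ldots,\sigma^n\eta)=n+2$ for all $n\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-zero polynomial of degree less than $q$ stays non-zero under the substitution $(t,t^q,t^{q^2},\ldots)$. This gives (1). In (2), the successive increments of the transcendence degree do not increase, and the first is at most $1$. By (1), none of them is $0$.
\end{proof}

Let $\xi\in\P^M(E)$ be given by the generic points of the $X_i$, and let $S$ be its locus. It spans $\P^M$, and $\dim S\ge2$ because $d\to\infty$. Let $\kappa\subset E$ be the field of all $z=(z_i)$ whose polar divisors have degree $O(q)$. It contains $K(\xi)$, and $\tau\kappa=\kappa$.

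\begin{lemma}\label{kappa}
$S$ is a surface. The field $\kappa$ is finite over $K(\xi)$ and algebraically closed in $E$. Moreover $\bar\kappa\cap\sigma\bar\kappa=K$.
\end{lemma}

\begin{proof}
Let $x,y$ be algebraically independent affine coordinates of $\xi$, and let $z_1,\ldots,z_n\in\kappa$ be linearly independent over $K(x,y)$. The products $x^uy^vz_j$ with $u+v\le a$ give independent sections of a very ample bundle on $X_i$. Its degree is at most $(2a+c)q$, with $c$ independent of $a$. By (\ref{cast}),
$$n\binom{a+2}2-2\le\frac{(2a+c)^2}{2\varepsilon}.$$
Letting $a\to\infty$ we get $[\kappa:K(x,y)]\le4/\varepsilon$.

The polar divisor of a root of a monic polynomial is bounded by the sum of those of the coefficients. So $\kappa$ is algebraically closed in $E$. Now let $u\in\bar\kappa\setminus K$ and $\sigma u\in\bar\kappa$. The same remark shows that $u_i^q$ has degree $O(q)$ in the function field $E_i(u_i)$. Thus $u_i$ has degree $O(1)$. As $K_i$ is perfect, $E_i(u_i)$ is a simple extension of $K_i(u_i)$. It is therefore generated by a general linear combination of the coordinates of $\xi_i$, which has degree $O(q)$. By Riemann's inequality its genus is $O(q)$. This contradicts $g\ge\varepsilon q^2$.
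\end{proof}

Let $\mathcal G=\operatorname{Aut}(\bar\kappa/\kappa)$. Let $\Pi\subset\mathcal G\times\mathcal G$ be the closed subgroup of those $(\alpha,\beta)$ for which $\alpha$ and $\sigma\beta\sigma^{-1}$ have a common extension to $\bar\kappa\cdot\sigma\bar\kappa$. It contains the diagonal. Indeed, for $k/\kappa$ finite and Galois, $\operatorname{Gal}(Ek/E)\to\operatorname{Gal}(k/\kappa)$ is bijective by Lemma \ref{kappa}. The elements of the first group are ultraproducts of field automorphisms, so they commute with $\sigma$. It follows that
$$\Pi=\{(\alpha,\beta):\alpha N=\beta N\}$$
for a closed normal subgroup $N$ of $\mathcal G$.

Let $k/\kappa$ be finite and Galois with group $G$. Let $Y$ be the minimal resolution of the normalization of $S$ in $k$, with generic point $\eta$ over $\xi$. The group $G$ acts on $Y$. Let $H$ be the pull-back of a hyperplane. The equation $\sum x_jy_j=0$ defines a divisor $\cZ$ on $Y\times Y^\sigma$, because $S$ spans $\P^M$. It is invariant under $G\times1$ and contains $(\eta,\sigma\eta)$. By Lemma \ref{trans}, the locus $D$ of $(\eta,\sigma\eta)$ is a component of $\cZ$. We write $D_Q\subset Y$ and $D^P\subset Y^\sigma$ for its fibres.

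\begin{lemma}\label{fib}
$D$ is invariant under $(\gamma,\gamma^\sigma)$ for $\gamma\in G$. The maps $Q\mapsto D_Q$ and $P\mapsto D^P$ are generically finite. The general fibres are irreducible and have positive self-intersection.
\end{lemma}

\begin{proof}
The invariance holds because $\Pi$ contains the diagonal. For the same reason, every automorphism of $\sigma\bar\kappa$ over $\sigma k$ extends to one that fixes $k$. So the generic fibre $D_{\sigma\eta}$ is geometrically irreducible. Let $c$ be the Chow point of its support. If $\trd K(c)\le1$, then $\trd K(c,\eta)\le2$. Then $c$ is defined over $\bar\kappa\cap\sigma\bar\kappa=K$, which is absurd as $\eta$ lies on no curve over $K$. Hence $Q\mapsto D_Q$ is generically finite. Infinitely many members thus pass through a general point, so $D_Q^2>0$. The argument for $D^P$ is the same.
\end{proof}

\begin{lemma}\label{cover}
The extension $k$ can be chosen so that:
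\begin{enumerate}
\item[\rm(1)] the divisors $(\gamma,1)D$, $\gamma\in G$, are distinct;
\item[\rm(2)] any automorphisms of $\bar k/k$ and of $\sigma\bar k/\sigma k$ have a common extension;
\item[\rm(3)] $\tau k=k$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $k$ be any finite Galois extension fixed by $N$. If $(\gamma,1)D=D$, then some $(\alpha,\beta)\in\Pi$ restricts to $(\gamma,1)$, so $\gamma=1$. Thus (1) holds, and $H-\sum\gamma D_Q$ is linearly equivalent to an effective divisor. Now $H$ and $D_Q$ are nef, and $\gamma D_Q\equiv D_Q$ by Lemma \ref{fib}. Hence
$$|G|\,[\kappa:K(\xi)]\deg S=H^2\ge|G|\,H\cdot D_Q\ge|G|^2D_Q^2\ge|G|^2 .$$
So $|G|$ is bounded, and $N$ is open. Take for $k$ its fixed field in the separable closure of $\kappa$. Then (2) says that $N\times N\subset\Pi$. Conjugation by $\tau$ preserves $\Pi$, which gives (3).
\end{proof}

We fix this $k$. Then $\tau$ acts semilinearly on $Y$. There is a very ample divisor supported on the pull-back of $x_0=0$ and the curves contracted by $Y\to S$. Its $\tau$-orbit is finite, so we may take it $\tau$-invariant. By Lang's theorem for $GL_n$ \cite{La}, applied over each $K_i$, its Riemann--Roch space has a basis fixed by $\tau$. We embed $Y$ by this basis, so that $\tau\eta=\eta$.

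Now $Y^{\sigma^2}=Y$ and $D^{\sigma^2}=D$. The curve $\tX_i\subset Y_i$ with generic point $\eta_i$ is defined over $\fq$, and so is its map to $X_i$. Over $K_i$ the extension of function fields is Galois with group $G$. The degree of $\tX_i$ is unbounded. We define $D^\dagger$ as in Section \ref{s2}, using $\sigma$. It is again a component of $\cZ$. Call $D$ \emph{symmetric} if $D^\dagger=(\gamma,1)D$ for some $\gamma\in G$.

Let $D_1=mC_1$ and $D_2=m'C_2$ be general fibres $D_Q$ and $(D^\dagger)_Q$, with $C_1$ and $C_2$ integral. Thus $D_2^\sigma$ is a general $D^P$. The multiplicities $m$ and $m'$ are $1$ in characteristic zero, and powers of the characteristic otherwise. One of them is $1$, since a local equation of $D$ has non-zero differential at a general point of $D$. Hence
\begin{equation}\label{sym}
m=m'=1\quad\text{and}\quad D_1\equiv D_2\qquad\text{if $D$ is symmetric.}
\end{equation}
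If $D$ is not symmetric, the $2|G|$ components $(\gamma,1)D$ and $(\gamma,1)D^\dagger$ of $\cZ$ are distinct. Since $H\cdot\tX_i=|G|d$ and $\tX_i$ is $G$-invariant, we obtain
\begin{equation}\label{deg}
d\ge\tX_i\cdot D_1,\qquad\text{and}\qquad d\ge\tX_i\cdot(D_1+D_2)\ \text{ if $D$ is not symmetric.}
\end{equation}

Let $T_i$ be the pull-back of $D_i$ under $P\mapsto(P,FP)$.

\begin{lemma}\label{T}
$T_i$ is a divisor, and $T_i\cdot A_i=q\,D_2\cdot A+O(\sqrt q)$ for every divisor $A$ on $Y$. Moreover $T_i=m\tX_i+B_i$, where $B$ is an effective divisor on $Y$ whose components $C$ satisfy $C\times C^\sigma\subset D$.
\end{lemma}

\begin{proof}
In characteristic zero put $r=1$; otherwise let $r$ be a fixed large power of the characteristic. Pull $D$ back by the $r$-th power map onto the second factor. The result is $mD^\flat$, where $D^\flat$ has reduced general fibres over that factor. So an equation of $D^\flat$ has non-zero partial differential along $Y$ at its generic point $(\eta,(\sigma\eta)^{1/r})$. The $(q/r)$-th power map has zero differential. Hence $T_i$ is a divisor and contains $\tX_i$ with multiplicity $m$.

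For the estimate we may assume that $A$ is a smooth curve. The bundle $\cO(D)$ on $A\times A^\sigma$ has bidegree $(D_1\cdot A,D_2\cdot A)$ and a norm independent of $i$. Now use (\ref{norm}) and the Cauchy--Schwarz inequality.

We show in the Appendix that $\tX_i$ is the only component of $T_i$ of unbounded degree. Components of bounded degree define a curve $C$ over $K$, and $C\times C^\sigma\subset D$ by Lemma \ref{trans}(1). There are only finitely many such $C$. Otherwise some $C^\sigma$ would meet the open set on which $D_Q$ is irreducible and $Q\mapsto D_Q$ is quasi-finite, although $D_Q\supset C$ for all $Q\in C^\sigma$.

Finally, let $x$ be a local equation of $C$. Near the generic point of $C\times C^\sigma$, the equation of $D$ is $x^bu+x^\sigma v$ with $u$ a unit. Since $x^\sigma$ pulls back to $x^q$, the multiplicity of $C_i$ in $T_i$ is the constant $b$.
\end{proof}

\section{Curves of degree at most $q+n_q$}\label{s4}

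We keep the notation of Section \ref{s3}. Lemma \ref{T} gives
$$\tX_i\cdot D_1=q\,D_2\cdot C_1+O(\sqrt q),\qquad \tX_i\cdot D_2=(q/m)D_2^2+O(\sqrt q).$$
By the Hodge index theorem, $D_2\cdot C_1\ge1$. Since $d<2q$, (\ref{sym}) and (\ref{deg}) leave two cases: either $D_2\cdot C_1=1$, or $D$ is symmetric and $D_1^2=2$.

\begin{lemma}\label{one}
If $D_2\cdot C_1=1$, then $X_i$ satisfies the conclusion of Theorem \ref{A}.
\end{lemma}

\begin{proof}
By the Hodge index theorem, $D_2\equiv C_1$ and $C_1^2=1$. The curve $C_1$ moves in a two-dimensional family, so its normal bundle has degree one and two independent sections. Hence $C_1\cong\P^1$. Therefore $Y$ is rational and $|C_1|$ defines a birational morphism $Y\to\P^2$.

In the coordinates of this plane, $D$ has an equation $\sum_{j=0}^2\phi_j(x)y_j=0$ with $\deg\phi_j=m$. A general fibre is $m$ times a line, and these lines depend on two parameters. So $\phi_j=\lambda_j^m$ with independent linear forms $\lambda_j$. Thus $T_i$ is $m$ times the pull-back of the curve $\sum\lambda_j(x)x_j^{q/m}=0$. By Lang's theorem this curve is projectively equivalent to $\cH_{q/m}$. Hence $\tX_i$ is birational to $\cH_{q/m}$, and $\tX_i\cdot C_1=q/m+1$.

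If $D$ is not symmetric, (\ref{deg}) gives $d\ge(m+1)(q/m+1)$. This forces $m>1$, and we have the second alternative of Theorem \ref{A}.

If $D^\dagger=(\gamma,1)D$, then $m=1$. Restrict $D_i^\dagger$ to the normalization of $\tX_i\times\tX_i'$. The restriction is split of bidegree $(q+1,q+1)$. It contains $(\gamma,1)\Gamma$ and $\Gamma'$, so it equals their sum. Hence the divisors $q\gamma(P)+\Fr(P)$ are linearly equivalent. Pushing them forward to $X_i$ shows that $X_i$ is maximal.
\end{proof}

\begin{lemma}\label{two}
If $D$ is symmetric and $D_1^2=2$, then $d\ge q+1+n_q$.
\end{lemma}

\begin{proof}
Let $D^\dagger=(\gamma,1)D$. General points of the curves $\tX_i$ give $P^*\in Y(K)$ such that $(P^*,\sigma P^*)$ lies in any prescribed dense open subset of $D$. Put $Q_0=\sigma P^*$ and $C=D_{Q_0}$. We may thus assume the following: $C$ is integral; $D^P$ is integral for general $P\in C$; the map $Q\mapsto D_Q$ is quasi-finite near $Q_0$; and the Albanese map of $Y^\sigma$ sends $Q_0$ to a smooth point of its image. Let $\tC$ be the normalization of $C$, and let $g_C$ be its genus.

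Let $P\in C$ be such that $D^P$ is integral. Then $Q_0\in D^P$, and $C\times D^P\not\subset D$ by quasi-finiteness. On the normalization of $C\times D^P$, the divisor $D$ has bidegree $(2,2)$ and contains a fibre over $P$ and a fibre over $Q_0$. The residual divisor $\Delta_P$ has bidegree $(1,1)$. So it is either a sum of two fibres or the graph of an isomorphism.

By symmetry, $C^\sigma=D^{P_0}$ for $P_0=\gamma^{-1}(\sigma Q_0)$. As $P^*\in C$, we have $Q_0\in C^\sigma$, that is, $P_0\in C$. Intersecting with the graph $\Gamma$ of $F$ on $\tC_i$ gives
\begin{equation}\label{TC}
T_i\cdot C_i=q+1+\Delta_{P_0}\cdot\Gamma .
\end{equation}
If $\Delta_{P_0}$ is a sum of fibres, or if $g_C\le1$, then $\Delta_{P_0}\cdot\Gamma\ge q+1-2\sqrt q$. In that case $d\ge2q-2\sqrt q-O(1)$ by (\ref{deg}) and Lemma \ref{T}, and (\ref{serre}) gives the claim. So assume that $\Delta_{P_0}$ is the graph of an isomorphism $\varphi:\tC^\sigma\to\tC$, and that $g_C\ge2$.

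\emph{We show that $g_C=2$.} Consider
$$\alpha:Y^\sigma\to\operatorname{Pic}^2(\tC),\qquad Q\mapsto\cO(D)|_{\tC\times Q}.$$
The composite $J(\tC^\sigma)\to\operatorname{Alb}(Y^\sigma)\to J(\tC)$ is the isomorphism induced by $\varphi$. The first arrow is surjective, because a non-constant morphism cannot contract a curve of positive self-intersection. So both arrows are isomorphisms, and $\alpha$ is the Albanese map.

For general $P\in C$, the map $\alpha$ does not contract $D^P$. Hence $\Delta_P$ is a graph and $\alpha(D^P)=P+\tC$. All these curves pass through $\alpha(Q_0)$. Their tangent directions there are the canonical images of the points $\alpha(Q_0)-P$ of $\tC$. These points vary with $P$, so the directions span the tangent space of $J(\tC)$. But $\alpha(Y^\sigma)$ is smooth at $\alpha(Q_0)$. Therefore $g_C=2$ and $\alpha$ is surjective.

\emph{We show that $B\cdot C=0$.} Conjugating by $\sigma^{-1}$, we find that the Albanese map $a:Y\to J(\tC)$ is surjective and that $\Theta=a_*C$ is a theta divisor. We have $a^*\Theta\cdot C=2$, $C^2=2$ and $(a^*\Theta)^2=2\deg a$. By the Hodge index theorem, $a$ is birational and $C\equiv a^*\Theta$. It follows that every divisor $D_Q$ is the pull-back of a translate of the irreducible curve $\Theta$.

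Suppose that a component $B_0$ of $B$ is not contracted by $a$. For general $Q\in B_0^\sigma$ we have $D_Q\supset B_0$, so $D_Q=a^*(a(B_0))$ does not depend on $Q$. Then $\alpha$ contracts $B_0^\sigma$, so $a$ contracts $B_0$, a contradiction. Hence $B\cdot C=a_*B\cdot\Theta=0$.

Finally, $\varphi F$ is the Frobenius morphism of an $\F_q$-form of the genus two curve $\tC_i$, and $\Delta_{P_0}\cdot\Gamma$ is the number of its rational points. By (\ref{deg}) and (\ref{TC}),
$$d\ge\tX_i\cdot C_i=T_i\cdot C_i\ge q+1+n_q .$$
\end{proof}

Both lemmas contradict the choice of the $X_i$. This proves Theorem \ref{A}.

We now return to a single curve. Let $q=p$, and let $f$ be a Hermitian model in $\P^M$ of degree $d<2p$. Put $L=f^*\cO(1)$ and $V=\langle f_0,\ldots,f_M\rangle$. Let $\cK$ and $\cI$ be the kernel and image of $V\otimes\cO_{X'}\to F_*L$. Let $r$ and $n$ be the rank and degree of $\cI$.

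For general $P$, the fibre $\cK_{FP}$ consists of the sections vanishing to order at least $p$ at $P$. The section $s$ of Lemma \ref{dict} makes $L'^{-1}$ a subbundle of $\cK$, so $r\le M$. By the $p$-adic criterion \cite[Cor.~1.9]{SV}, the orders of $V$ below $p$ are $0,\ldots,r-1$; here $r\ge2$ as $f$ is an embedding. Hence $F^*\cI$ injects into the bundle of principal parts of $L$ of order $r-1$. Comparing degrees, as in \cite{Su}, gives
\begin{equation}\label{jet}
pn\le rd+r(r-1)(g-1)\le2Mp+M^2g .
\end{equation}

\begin{lemma}\label{big}
If $g>8M$, then $g\ge p^2/(8M^3)$.
\end{lemma}

\begin{proof}
We claim that $pg\le n(p+Mg)$. This is clear if $n>p$, so let $n\le p$. Contraction with general linear forms on $V$ gives a non-zero map $\det\cK\to\cK$. This is a section $s^*\in V\otimes H^0((\det\cK)^{-1})$ vanishing on $\Gamma$. Its divisor is $\Gamma+R$, where $R$ has bidegree $(d-p,n-1)$ and $\|R\|^2=pg$.

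Consider a component of $R$ that is not a fibre. Its two degrees and its multiplicity $\mu$ are less than $p$. So both projections are separable, and at a general point there are local coordinates in which $s^*=(x-y)^\mu\cdot\text{unit}$. The sections $(\partial_y^js^*)(x,0)\in V$, $0\le j\le\mu$, vanish to the distinct orders $\mu-j$. Hence $\mu\le M$. Now (\ref{adj}) gives $R^2\ge-Mn(2g-2)$, and
$$pg=(d-p)(n-1)-R^2/2\le n(p+Mg).$$

With (\ref{jet}), the claim gives $p^2g\le2M(p+Mg)^2$. If $Mg\le p$, this yields $g\le8M$. Otherwise it yields $p^2\le8M^3g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $g>8M$, use Lemma \ref{big} and Theorem \ref{A}. If $M=2$, then $X$ is the Hermitian curve. So let $M=3$ and $g\le24$. We show that $g=0$, which suffices.

By (\ref{jet}), $n$ is bounded. If $r=3$, then $\cK=L'^{-1}$ and $n=d>p$, which is impossible. So $\cK$ has rank two. Identify $V$ with its dual by the basis $(f_j)$. There are two lines through $f(P)$: the annihilator of $\cK_{FP}$, and the fibre at $P$ of the conjugate bundle $\cK'$. They define morphisms from $X$ to the Grassmannian, of degrees $pn$ and $n$. Here $n>0$, since $f(X)$ is not a line. So the two lines are distinct for general $P$.

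Each family sweeps out an irreducible surface of degree at most $n$ containing $f(X)$. As $d>n^2$, the two surfaces coincide. The only doubly ruled surfaces are planes and smooth quadrics. On any other surface of degree at most $n$, the points lying on two lines are contained in a curve of bounded degree. Hence our surface is a smooth quadric. Its rulings are conics in the Grassmannian, so its two projections have degrees $pn/2$ and $n/2$ on $X$. From $d=(p+1)n/2<2p$ we get $n/2=1$, and $X\cong\P^1$.
\end{proof}

\section{Examples}

The first example proves Theorem \ref{C}. The other two concern the hypotheses on the genus.

\begin{example}\label{kummer}
Let $q$ be large. Let $C$ be a curve of genus two over $\F_q$ with $n_q$ points, let $J$ be its Jacobian, and put $h=\#J(\F_q)$. The canonical class of $C$ is divisible by two over $\F_q$ \cite[Ch.~XIII, \S12]{We}. So $C$ embeds in $J$ as a symmetric theta divisor $\Theta$ defined over $\F_q$. Put
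$$\tX=\{x\in J:\ x-Fx\in\Theta\},\qquad X=\tX/\{\pm1\}.$$
The curve $\tX$ is ample, hence connected, and it is \'etale of degree $h$ over $C$. So its genus is $h+1$. The fixed scheme of $-1$ has length at most $16$. By the Hurwitz formula and (\ref{serre}),
$$g(X)=h/2+O(1)=q^2/2-2q^{3/2}+O(q).$$
No maximal curve has genus strictly between $(q-1)^2/4$ and $q(q-1)/2$ \cite{FT}. Thus $X$ is not maximal.

On $J\times J$, the divisor $\{x-y\in\Theta\}+\{x+y\in\Theta\}$ has line bundle $\cO(2\Theta)\boxtimes\cO(2\Theta)$. Its restriction to $\tX\times\tX$ satisfies the conditions of Lemma \ref{dict}. Since $h^0(J,2\Theta)=4$, we get a Hermitian model of $\tX$ with $M\le3$. The divisor is invariant under $x\mapsto-x$, so the model factors through $X$. The trace of $F$ on the Tate module is $q+1-n_q$. Hence the degree on $X$ is
$$\Theta\cdot(1-F)^*\Theta=2(q+1)-(q+1-n_q)=q+1+n_q .$$
By Theorem \ref{D} the model embeds $X$. As $X$ is not the Hermitian curve, $M=3$.
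\end{example}

\begin{example}\label{fermat}
Fix $p$, let $q=p^\nu$ be large, and let $X$ be the curve $\sum_{j=0}^2x_j^{q/p+1}=0$. Its genus is $q(q-p)/(2p^2)$. The divisor $Z_1$ of $\sum x_j^py_j$ contains $\Gamma$. So $Z_1+Z_1^\dagger$ gives a Hermitian model of degree $(p+1)(q/p+1)\le q+n_q$. The Frobenius eigenvalues $\omega$ of $X$ over $\F_p$ satisfy $\omega^{2\nu-2}=-p^{\nu-1}$. If also $\omega^{2\nu}=-p^\nu$, then $\omega^2=p$, which is absurd. Hence $X$ is not $\fq$-maximal, and the second alternative in Theorem \ref{A} does occur.
\end{example}

\begin{example}
Let $q=p$ be odd and let $X$ be any elliptic curve over $\fq$. Take line bundles $L$ on $X$ and $A$ on $X'$ over $\fq$, of degrees $w=(3p+1)/2$ and $3$. Restriction to $\Gamma$ maps $H^0(L\boxtimes A)$, of dimension $3w$, to a space of dimension $w+3p<3w$. So some $\fq$-divisor $Z_1\in|L\boxtimes A|$ contains $\Gamma$. Removing the fibres from $Z_1+Z_1^\dagger$, we get a Hermitian model with $M\le8$ and $d\le(3p+7)/2$. Thus Theorem \ref{B} needs some condition on $g$ for general $M$.
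\end{example}

\section{Appendix}

We prove the assertion left open in Lemma \ref{T}, using only the first two paragraphs of its proof. Put $k_j=\sigma^jk$, and let $k_{[a,b]}$ be the compositum of $k_a,\ldots,k_b$. By Lemma \ref{trans}, $k_{[0,j]}$ and $k_{[j,n]}$ are algebraically independent over $k_j$. Let $\Lambda_n$ be the locus of $(\eta,\sigma\eta,\ldots,\sigma^n\eta)$. It has dimension $n+2$.

\begin{lemma}\label{chain}
For $n\ge4$, the projection $\rho:\Lambda_n\to Y\times Y^{\sigma^n}$ is dominant, and its generic fibre is geometrically irreducible.
\end{lemma}

\begin{proof}
First, $k_0$ and $k_2$ are algebraically independent over $K$. Otherwise $\sigma\eta$ is not algebraic over $k_0k_2$. Its loci over $\bar k_0$, $\bar k_2$ and $\overline{k_0k_2}$ are then the same curve, which is defined over $\bar k_0\cap\bar k_2$. By independence over $k_1$, this field lies in $\bar k_0\cap\bar k_1=K$. But $\sigma\eta$ lies on no curve over $K$. By transitivity, $k_0$ is independent of $k_{[2,j]}$ for all $j\ge2$. In particular $\rho$ is dominant.

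Let $z\in k_{[0,n]}$ be separable algebraic over $k_0k_n$. We must show that $z\in k_0k_n$. Take a general point $c=(c_0,\ldots,c_n)\in\Lambda_n(K)$. Near $c$, the fibre of $\Lambda_n$ over $c_2$ is a product $U_1\times U_2$, corresponding to the indices below and above $2$. By the first paragraph, $U_1$ dominates $Y$ and $U_2$ dominates $Y^{\sigma^n}$. Choose irreducible surfaces $S_j\subset U_j$ that still dominate, with $c\in S_1\times S_2$. Restricting $z$ to $S_1\times S_2$ gives a root of its minimal polynomial in a field that embeds in $\bar k_0\bar k_n$ over $k_0k_n$. The latter extension is normal, so $z\in\bar k_0\bar k_n$.

Now take arbitrary $\alpha_j\in\operatorname{Aut}(\bar k_j/k_j)$, $0\le j\le n$. Consecutive ones have a common extension by Lemma \ref{cover}(2). The fields $\overline{k_{[0,j]}}$ and $\overline{k_{[j,j+1]}}$ are linearly disjoint over $\bar k_j$. By induction, all the $\alpha_j$ have a common extension, and it fixes $k_{[0,n]}$. Thus every automorphism of $\bar k_0\bar k_n$ over $k_0k_n$ fixes $z$.
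\end{proof}

\begin{lemma}
There is no sequence of components $X_i^*\ne\tX_i$ of $T_i$ whose degree is unbounded along the ultrafilter.
\end{lemma}

\begin{proof}
Suppose there is one. The generic points of the $X_i^*$ give $\eta^*\in Y(\Omega)$ with locus $Y$ and with $(\eta^*,\sigma\eta^*)\in D$. By Lemma \ref{trans}, each $\sigma^{j+1}\eta^*$ is generic, over the preceding points, on the fibre of $D^{\sigma^j}$ over $\sigma^j\eta^*$. This fibre is geometrically irreducible. Hence $(\eta^*,\ldots,\sigma^n\eta^*)$ has locus $\Lambda_n$ for every $n$.

For general $P\in X_i^*$, the divisor $(D_i)_{FP}$ does not contain $X_i^*$, and it meets $X_i^*$ at $P$ with multiplicity at least $q$. So $X_i^*\cdot D_1\ge q$. The same holds for the conjugates of $X_i^*$ over $\fq$, which are also components of $T_i$. As $D_1$ is nef and $T_i\cdot D_1=O(q)$, their number is bounded. We can therefore fix an even $n\ge4$ such that $X_i^*$ and $\tX_i$ are defined over $\F_{q^n}$. Both curves have degree $O(q)$, hence arithmetic genus $O(q^2)$, and they have $O(q^2)$ common points. By the Hasse--Weil bound, their union has $2q^{2n}+O(q^{n+2})$ points over $\F_{q^{2n}}$.

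By Lemma \ref{chain}, there is a dense open set $\Lambda^\circ\subset\Lambda_n$ on which $\rho$ is flat with geometrically irreducible fibres. Let $W$ be the variety of all $(P_0,\ldots,P_{2n-1})$ such that
$$(P_0,\ldots,P_n)\in\Lambda^\circ\qquad\text{and}\qquad(P_n,\ldots,P_{2n-1},P_0)\in\Lambda^\circ .$$
It is a fibre product of two copies of $\Lambda^\circ$ over $Y\times Y$. So it is irreducible of dimension $2(n+2)-4=2n$.

Choose a multihomogeneous form that vanishes on $\Lambda_n\setminus\Lambda^\circ$ but not on $\Lambda_n$. Evaluated at $(P,FP,\ldots,F^nP)$, it becomes a form of degree $O(q^n)$ in $P$. It vanishes identically on neither curve, so it has $O(q^{n+1})$ zeros on them. Hence $(P,FP,\ldots,F^{2n-1}P)\in W_i$ for at least $2q^{2n}-O(q^{n+2})$ of the points counted above. These tuples are fixed by
$$(P_0,\ldots,P_{2n-1})\mapsto(FP_{2n-1},FP_0,\ldots,FP_{2n-2}).$$
In the Segre embedding, this map is the $q$-th power map followed by a linear automorphism. By Lang's theorem it becomes the $q$-th power map after a linear change of coordinates. In these coordinates $W_i$ has at least $(2-o(1))q^{2n}$ points over $\F_q$.

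On the other hand, an irreducible variety over $\bar\F_q$ of dimension $2n$ and bounded degree, in a fixed projective space, has at most $(1+o(1))q^{2n}$ such points. This is the Lang--Weil estimate \cite{LW} if its closure is defined over $\F_q$. If not, the points lie in its intersection with a conjugate, which has smaller dimension. This contradiction proves the lemma.
\end{proof}

\end{document}
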